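\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Type I singularities of Hall-MHD]{Type I singularities of the 3D Hall-MHD system are discontinuities of the magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a solution of the three dimensional resistive Hall equation cannot blow up at the self-similar rate unless the magnetic field is discontinuous at the blow-up time. The same holds for the Hall-MHD system when the velocity lies in a Serrin class. No smallness, symmetry or spatial summability of the field is assumed. It follows that bounded weak solutions in $L^\infty(0,T;B^0_{\infty,p})$, $p<\infty$, are smooth, and that critical norms grow at least logarithmically at a bounded Type I singularity. The proof combines a backward uniqueness theorem in a half space, near a constant field of any size and direction, with a choice of blow-up points that produces such a half space.

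\bigskip

CLASSIFICATION CODE: 35Q35, 76W05, 35B44, 35B60, 35B65.
\end{abstract}

\maketitle

\section{Introduction}

At length scales where ions and electrons no longer move together, an incompressible plasma is described by the Hall-MHD system
\begin{equation}\label{HMHD}
\begin{split}
u_t+u\cdot\nabla u-B\cdot\nabla B+\nabla p&=\Delta u,\\
B_t+u\cdot\nabla B-B\cdot\nabla u+\zeta\nabla\times((\nabla\times B)\times B)&=\Delta B,\\
\nabla\cdot u=\nabla\cdot B&=0.
\end{split}
\end{equation}
We work on $\T^3$ with $\zeta>0$ and write $J=\nabla\times B$. Global weak solutions and local classical solutions were constructed in \cite{ADFL,CDL}. Global regularity is open, even for solutions independent of one variable; see \cite{CL,CW,JuS}.

For the Navier-Stokes equation, the threshold set by scaling has been approached from both sides. Below it, weak solutions are not unique \cite{BV}, and a computer-assisted construction of non-unique Leray-Hopf solutions from singular data is given in \cite{HWY}. At the threshold, Escauriaza, Seregin and \v Sver\'ak \cite{ESS} proved that solutions bounded in $L^3$ are smooth. Their theorem was extended to classical MHD in \cite{MNS} and to Besov spaces in \cite{GKP,AB}. Barker and Prange \cite{BP} obtained a logarithmic lower bound for the $L^3$ norm at a Type I singularity. These works use a norm with a finite integrability exponent, which makes the rescaled solutions regular near spatial infinity.

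Dai \cite{Dai} asked how the Hall term changes this picture. That paper studies non-uniqueness in the Leray-Hopf class without the energy inequality, and suggests that critical regularity should restore smoothness and uniqueness. A classical solution is unique among weak solutions satisfying the energy inequality \cite{DS}. Thus, from smooth data, uniqueness of such solutions can be lost only through a singularity. We ask what a singularity at the critical scale can look like.

Consider first the Hall equation, or electron MHD,
\begin{equation}\label{Hall}
B_t+\nabla\times((\nabla\times B)\times B)=\Delta B,\qquad \nabla\cdot B=0.
\end{equation}
It is invariant under $B\mapsto B(\lambda x,\lambda^2t)$. The spaces $L^\infty$, $H^{3/2}$, $W^{1,3}$ and $B^0_{\infty,p}$ are critical, and the self-similar, or Type I, rate is
\begin{equation}\label{TI}
\|\nabla B(t)\|_{L^\infty}\le M(T-t)^{-1/2}.
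\end{equation}
The continuation criteria of \cite{CL,Dai16,DO} require a time integral such as $\int\|\nabla B\|_{BMO}^2\,dt$ or $\int\|\nabla J\|_{L^\infty}\,dt$ to be finite. At the self-similar rate these integrals diverge. The global theory in critical spaces \cite{DT} requires small data.

We call $(x_0,t_0)$ \emph{regular} if $B$ is H\"older continuous on a closed backward parabolic cylinder with top center $(x_0,t_0)$, and \emph{singular} otherwise. We write $B(T)$ for the weak limit of $B(t)$ as $t\uparrow T$. Our first result is the following.

\begin{Theorem}\label{thm1}
Let $B$ be a smooth solution of \eqref{Hall} on $\T^3\times[0,T)$ satisfying \eqref{TI}. If $B(T)$ is continuous, then $B$ is smooth on $\T^3\times[0,T]$.

If $B$ is a bounded weak solution and \eqref{TI} holds only along a sequence $t_n\uparrow T$, then $(x_0,T)$ is regular whenever $B(T)$ is continuous near $x_0$.
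\end{Theorem}

The discontinuity has a definite size, and it forces critical norms to grow.

\begin{Theorem}\label{thm2}
Let $B$ be a weak solution of \eqref{Hall} with $|B|\le M$, satisfying \eqref{TI} for all $t<T$. Suppose $(x_0,T)$ is singular. Then the essential oscillation of $B(T)$ on every ball centered at $x_0$ is at least a constant $\eps(M)>0$. Moreover, for $1\le p<\infty$ and all $t$ close to $T$,
\[
\|B(t)\|_{B^0_{\infty,p}}\ge c(M,p)\Big(\log\frac1{T-t}\Big)^{1/p}.
\]
\end{Theorem}

By embedding, the same bound holds for $\|B(t)\|_{H^{3/2}}$ with $p=2$ and for $\|B(t)\|_{W^{1,3}}$ with $p=3$. The next theorem makes no assumption on the blow-up rate.

\begin{Theorem}\label{thm3}
A bounded weak solution of \eqref{Hall} that belongs to $L^\infty(0,T;B^0_{\infty,p})$ for some $p<\infty$ is smooth on $\T^3\times(0,T]$. If its initial datum is smooth, it is the only weak solution with that datum satisfying the energy inequality.
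\end{Theorem}

For $p=1$ boundedness is automatic. Hence every norm $B^{3/r}_{r,1}$, $1\le r\le\infty$, is unbounded at a blow-up time.

The proof has two parts. The first is backward uniqueness in a half space near a constant field $c$. The linearized operator is $\partial_t-\Delta+c\cdot\nabla\nabla\times$. Its second order skew part can be arbitrarily large, so the results for scalar operators in \cite{ESS,WZ} do not apply. As in \cite{ESS}, we start by proving Gaussian decay, using a convex weight in time in the manner of \cite{LM}. We then replace the second Carleman estimate of \cite{ESS} by a subharmonicity argument for the Fourier-Laplace transform. It uses that the quadratic term decays faster than the solution, together with one algebraic property of the symbol, Lemma \ref{le-symbol}. This step is related in spirit to the uncertainty principles of \cite{EKPV}.

The second part supplies the half space. Our hypotheses give no decay at spatial infinity after rescaling, and they allow infinite singular sets. We therefore do not rescale around a singular point. We fix a regular point and rescale around the nearest point where the field still oscillates at the parabolic scale.

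The results carry over to the coupled system.

\begin{Theorem}\label{thm4}
Theorems \ref{thm1}--\ref{thm3} hold for solutions $(u,B)$ of \eqref{HMHD}, with constants also depending on $\zeta$, provided
\begin{equation}\label{Serrin}
u\in L^{m}(0,T;L^{n}(\T^3)),\qquad \frac2m+\frac3n=1,\quad 3<n\le\infty.
\end{equation}
If $(u,B)$ is independent of $x_3$ and $B$ is bounded, condition \eqref{Serrin} can be dropped.
\end{Theorem}

These theorems do not settle global regularity. They leave open Type I singularities with a discontinuous final field, and singularities that develop faster than \eqref{TI}.

\section{Preliminaries}

\subsection{Notation}
We write $D_r(x)$ for a ball and $Q_r(x,t)=D_r(x)\times(t-r^2,t)$. Periodic functions are regarded as functions on $\R^3$. For $f\in L^\infty(\R^3)$, we measure the oscillation at scale $r$ by
\[
\omega(f;x,r)=\sup_{D_r(x)}r|\nabla e^{r^2\Delta}f|.
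\]
This quantity is scale invariant. It is jointly continuous in $x$, in $r>0$, and in $f$ under bounded weak-$*$ convergence. Since $e^{r^2\Delta}f$ is analytic,
\begin{equation}\label{om0}
\omega(f;x,r)=0\text{ for one pair }(x,r)\quad\Longrightarrow\quad f\text{ is constant}.
\end{equation}
The decay of the heat kernel gives
\begin{equation}\label{om1}
\omega(f;x,r)\le Cr^{1/4}[f]_{C^{1/4}},\qquad
\omega(f;x,r)\le C\osc_{D_\rho(x)}f+C\frac r\rho\|f\|_\infty .
\end{equation}
In terms of the Littlewood-Paley blocks, $\omega(f;x,r)\le C\sum_q\min(2^qr,2^{-q}r^{-1})\|\Delta_qf\|_\infty$. Hence, for $f\in B^0_{\infty,p}$ with $p<\infty$,
\begin{equation}\label{om2}
\int_0^1\|\omega(f;\cdot,r)\|_\infty^p\,\frac{dr}r\le C\|f\|^p_{B^0_{\infty,p}},\qquad \lim_{r\to0}\|\omega(f;\cdot,r)\|_\infty=0 .
\end{equation}

\subsection{Weak solutions}
A weak solution of \eqref{HMHD} or \eqref{Hall} on $\T^3$ is a weakly continuous distributional solution in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. As in \cite{Dai}, the energy inequality is not part of the definition. To treat both systems at once, we consider
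\begin{equation}\label{HF}
B_t+\nabla\times(J\times B)=\Delta B+\nabla\times F,\qquad\nabla\cdot B=0 .
\end{equation}

\begin{Definition}
Let $I$ be a compact interval and $F\in L^\infty(\R^3\times I)$. A \emph{bounded solution} is a distributional solution of \eqref{HF} with $B\in L^\infty(\R^3\times I)$ and $\nabla B\in L^2(D\times I)$ for every ball $D$.
\end{Definition}

Throughout, $M$ is a bound for $|B|$. Rescaling by $r$ replaces $F$ by $rF$. A bounded solution has $B_t\in L^2(I;H^{-1}_{loc})$. It is therefore continuous in $L^2_{loc}$, and we may test the equation with $\varphi(B-c)$ for a constant $c$. Since $(J\times B)\cdot J=0$, this gives
\begin{equation}\label{energy}
\frac d{dt}\int\varphi|B-c|^2+\int\varphi|\nabla B|^2\le C(M)\int\frac{|\nabla\varphi|^2}{\varphi}|B-c|^2+C\int\varphi|F|^2 .
\end{equation}
Here $\varphi$ is the square of a cutoff function or, by approximation, $\varphi=e^{-|x|}$.

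We record the resulting compactness. Let $B_n$ be bounded solutions with $|B_n|\le M$ and $\|F_n\|_\infty\to0$. By \eqref{energy} and the Aubin-Lions lemma, a subsequence converges in $L^2_{loc}(\R^3\times I)$ to a bounded solution with $F=0$. The convergence also holds weak-$*$ at each time, because $\partial_tB_n$ is bounded in $L^\infty(I;W^{-2,\infty})$.

\subsection{Regularity lemmas}
Equation \eqref{HF} is a quasilinear system in divergence form whose coefficient matrix is the identity plus a skew matrix; see the Appendix. In particular it is strongly parabolic. We use the interior Schauder estimates for such systems. We also use Friedman's theorem \cite{Fr}: smooth solutions of a nonlinear Petrovskii parabolic system with analytic coefficients are analytic in the space variables.

The first lemma is the partial regularity argument of \cite{GG}. Set
\[
\cE(z,r)=\inf_{c\in\R^3}\fint_{Q_r(z)}|B-c|^2+r\|F\|_\infty .
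\]

\begin{Lemma}\label{le-eps}
There is $\eps_1(M)>0$ such that $\cE(z,r)\le\eps_1$ implies that $B$ is $\frac14$-H\"older continuous in the parabolic metric on $\overline{Q_{r/2}(z)}$, with seminorm at most $Cr^{-1/4}$. If $F=0$, then $B$ is smooth on $\overline{Q_{r/4}(z)}$, with $|\nabla^nB|\le C_nr^{-n}$, and is analytic in $x$ there.
\end{Lemma}

\begin{proof}
We claim that there is $\theta\in(0,\frac14)$ such that $\cE(z,\theta r)\le\theta^{1/2}\cE(z,r)$ whenever $\cE(z,r)$ is small enough. Take $z=0$ and $r=1$, and suppose this fails along solutions $B_n$ with $\cE_n=\cE(0,1)\to0$.

Let $c_n$ be the mean of $B_n$ on $Q_1$ and put $v_n=\cE_n^{-1/2}(B_n-c_n)$. By \eqref{energy} and the equation, $v_n$ is bounded in $L^2H^1$ and $\partial_tv_n$ in $L^2H^{-1}$ on $Q_{1/2}$. Along a subsequence, $v_n\to v$ in $L^2(Q_{1/2})$, and $B_n$ converges boundedly in measure to a constant $c$. Since $\cE_n^{-1/2}F_n\to0$, the limit solves
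\[
v_t+\nabla\times((\nabla\times v)\times c)=\Delta v .
\]
Interior estimates for this system bound the mean square oscillation of $v$ on $Q_\theta$ by $C(M)\theta^2$. Thus $\theta^{1/2}\le C\theta^2+\theta$, which is false for small $\theta$.

Iterating the claim at all centers in $\overline{Q_{r/2}(z)}$ and applying Campanato's criterion gives the H\"older bound. The last assertion follows from the Schauder estimates and Friedman's theorem.
\end{proof}

\begin{Lemma}\label{le-dense}
For a bounded solution on $\R^3\times[T_0,T]$, the points $x$ such that $(x,T)$ is regular are dense.
\end{Lemma}

\begin{proof}
A ball $D$ contains at least $cr^{-3}$ disjoint balls of radius $r$. For the center $x$ of one of them,
\[
r^{-3}\iint_{Q_r(x,T)}|\nabla B|^2\le C\int_{T-r^2}^T\int_D|\nabla B|^2=o(1)\qquad\text{as }r\to0 .
\]
By the equation, a smoothly weighted mean of $B$ over $D_r(x)$ varies in time by at most $Cr^{-4}\iint_{Q_r}(|\nabla B|+|F|)$. Poincar\'e's inequality then gives $\cE((x,T),r)=o(1)$, and Lemma \ref{le-eps} applies.
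\end{proof}

The next lemma is a form of local smoothing, in the sense of \cite{JS}. Its hypothesis concerns a single earlier time.

\begin{Lemma}\label{le-forward}
There is $\eps_2(M)>0$ with the following property. If $B$ is a bounded solution on $\R^3\times[t-r^2,t]$ with
\[
\omega(B(t-r^2);x,r)\le\eps_2,\qquad r\|F\|_\infty\le\eps_2,
\]
then $\cE((x,t),r)\le\eps_1$.
\end{Lemma}

\begin{proof}
Take $(x,t)=(0,0)$ and $r=1$, and suppose there is a sequence of counterexamples with $\eps_2\to0$. A limit solution is constant at time $-1$ by \eqref{om0}. It stays constant by \eqref{energy} with $\varphi=e^{-|x|}$. This contradicts the convergence in $L^2(Q_1)$.
\end{proof}

Finally, a Type I solution is bounded as soon as its final value is.

\begin{Lemma}\label{le-bounded}
Let $B$ be a smooth solution of \eqref{HF} on $\T^3\times[0,T)$ with $F=u\times B$, where $u$ satisfies \eqref{Serrin}. If \eqref{TI} holds and $B(T)$ is bounded, then $B$ is bounded.
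\end{Lemma}

\begin{proof}
Fix $t_1$ close to $T$ and rescale $[t_1,T]$ to $[-1,0]$. This preserves \eqref{TI} and the norm \eqref{Serrin} over a period. Let $K=\|B(-1)\|_\infty$ and $\varphi=e^{-|x-x_0|}$. Test the equation with $\varphi B$, and treat the terms containing $u$ by the H\"older and Gagliardo-Nirenberg inequalities on unit cubes. This yields
\[
\frac d{dt}\int\varphi|B|^2\le C\big(1+\|J\|_\infty+\|u\|_{L^n}^m\big)\int\varphi|B|^2 .
\]
The factor in parentheses is integrable in time. Hence $\|B(t)\|_{L^2(D_1(x_0))}\le CK$ for all $x_0$ and $t\in[-1,0)$.

Let $B_L$ be the mollification of $B$ at scale $L\ge1$. From $B_t=\Delta B+\nabla\times((u-J)\times B)$ we obtain
\[
|\partial_tB_L|\le CL^{-1}K\big(1+\|J\|_\infty+\|u\|_{L^n}\big).
\]
Since $|B(-1)-B_L(-1)|\le ML$, it follows that
\[
K\le ML+\|B(T)\|_\infty+CK/L,
\]
with $C$ independent of $t_1$. Choose $L=2C+1$.
\end{proof}

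\section{The Hall equation near a constant field}

\subsection{The linearized operator}
If $B=c+b$ solves \eqref{Hall} and $c$ is constant, then
\begin{equation}\label{eq-b}
\cP b:=b_t-\Delta b+c\cdot\nabla\,\nabla\times b=-\nabla\times\nabla\cdot(b\otimes b)=J\cdot\nabla b-b\cdot\nabla J .
\end{equation}
In this section constants may depend on $|c|$.

For $k=\xi+i\eta\in\mathbb C^3$, let $w$ be a square root of $k\cdot k$. The symbol of the spatial part of $\cP$ is
\[
L(k)=w^2+i(c\cdot k)(ik\times).
\]
For $w\ne0$ its eigenvalues are
\[
\Lambda_j=w^2+ij(c\cdot k)w,\qquad j\in\{-1,0,1\},
\]
with projections
\[
\Pi_0=\frac{k\otimes k}{w^2},\qquad \Pi_{\pm1}=\frac12\Big(I-\Pi_0\pm\frac{ik\times}{w}\Big).
\]
The projections are bounded by $C|k|^2/|w|^2$. We write $\mu_j=\Re\Lambda_j$.

Since $|\Im w|\le|\eta|$, we have $\mu_j\ge|\xi|^2-|\eta|^2-2|c||\eta||k|$. Hence there is $A=A(|c|)$ such that
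\begin{equation}\label{high}
|\xi|\ge A|\eta|\quad\Longrightarrow\quad |w|\ge\tfrac12|k|,\quad\mu_j\ge\tfrac12|k|^2 .
\end{equation}
The next lemma describes the symbol at the remaining frequencies. The direction of $c$ is arbitrary.

\begin{Lemma}\label{le-symbol}
Fix $\xi'\in\R^2$ and let $k=(\xi',k_3)$ with $\tau=\Im k_3>0$.

(i) The set of $k_3$ at which $w$ or one of the $\mu_j$ vanishes has measure zero.

(ii) Let $a>0$. If $w\ne0$ and $\mu_j=a\tau^2$ at some point, then $\mu_j-a\tau^2$ takes positive values in every neighborhood of that point in the $k_3$-plane.
\end{Lemma}

\begin{proof}
(i) Away from the zeros of $w$, the function $\Lambda_j$ is locally holomorphic in $k_3$. It is not locally constant. Otherwise $(\Lambda_j-w^2)^2=-j^2(c\cdot k)^2w^2$ would be an identity between polynomials in $k_3$, and the leading coefficients would give $1=-j^2c_3^2$.

(ii) By homogeneity assume $\tau=1$. Write $w=\alpha+i\beta$. The relation $w^2=k\cdot k$ reads
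\[
\Re k_3=\alpha\beta,\qquad|\xi'|^2=(1+\alpha^2)(1-\beta^2).
\]
We vary $\alpha$, keeping $\beta$, $\tau=1$ and the direction of $\xi'$ fixed. Along this curve
\[
\Im\big((c\cdot k)w\big)=\beta(c_1\xi_1+c_2\xi_2)+c_3\alpha(1+\beta^2).
\]
Therefore
\[
\mu_j(\alpha)=\alpha^2-\beta^2+p_1\alpha+p_2\sqrt{1+\alpha^2}
\]
for some real constants $p_1,p_2$. If our point is a critical point of this function, then
\[
0<a=\mu_j-\alpha\mu_j'=-\alpha^2-\beta^2+\frac{p_2}{\sqrt{1+\alpha^2}} .
\]
In that case $p_2>0$ and $\mu_j''>0$. So the point is never a local maximum, and $\mu_j>a$ at arbitrarily close points of the curve. Multiplying such a point by a positive number close to $1$ restores the original $\xi'$ and preserves the sign of $\mu_j-a\tau^2$.
\end{proof}

\subsection{A Carleman estimate}

\begin{Lemma}\label{le-carleman}
There are $\delta_0\in(0,1)$ and $C$ with the following property. Let $d\ge3/\delta_0$, $\sigma=\delta_0d^2$ and $\phi=\sigma e^t-\frac12\delta_0|x|^2$. Then
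\[
\iint e^{2\phi}(|v|^2+|\nabla v|^2)\le C\iint e^{2\phi}|\cP v|^2
\]
for every smooth $v$ on $\R^3\times[-1,0]$ that is supported in $|x|\le d$ and vanishes at $t=-1$ and $t=0$.
\end{Lemma}

\begin{proof}
Put $\Phi=\sigma e^t$, so that $\Phi=\Phi'=\Phi''\ge\sigma/3\ge1$. For $\Lambda\in\mathbb C$ and a function $y$ vanishing at both endpoints, integration by parts gives
\begin{equation}\label{ode}
\int_{-1}^0e^{2\Phi}|y'+\Lambda y|^2\ge\int_{-1}^0\big(\Phi+(\Re\Lambda-\Phi)^2\big)e^{2\Phi}|y|^2 .
\end{equation}

We first prove the estimate for the weight $\Phi+\eta\cdot x$, where $|\eta|^2\le4\delta_0\sigma$. By Plancherel's theorem it suffices to show, for $k=\xi+i\eta$, that
\[
(1+|k|^2)\int e^{2\Phi}|y|^2\le C\int e^{2\Phi}|y'+L(k)y|^2 .
\]
If $|\xi|\ge A|\eta|$, apply \eqref{ode} to each $\Pi_jy$. Then use \eqref{high} and the inequality $\Phi+(\mu_j-\Phi)^2\ge\max(1,\mu_j-\frac14)$. If $|\xi|\le A|\eta|$, then $|L(k)|+|k|^2\le C\delta_0\sigma\le\sigma/6$ for small $\delta_0$. In this case apply \eqref{ode} with $\Lambda=0$ and absorb the term $L(k)y$. The resulting constant does not depend on $\delta_0$ or $\sigma$.

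Now take a partition of unity $\sum\chi_l^2=1$ with bounded overlap, subordinate to balls of radius $\delta_0^{-1/2}$. On each ball meeting $\{|x|\le d\}$, the function $-\frac12\delta_0|x|^2$ differs by at most $1$ from an affine function whose slope satisfies $|\eta|^2\le4\delta_0\sigma$. Apply the previous estimate to $\chi_lv$ and sum over $l$. The commutators satisfy
\[
\sum_l|[\cP,\chi_l]v|^2\le C\delta_0(|v|^2+|\nabla v|^2),
\]
and are absorbed when $\delta_0$ is small.
\end{proof}

\section{Backward uniqueness and regularity for the Hall equation}

The main analytic statement is the following.

\begin{Proposition}\label{BU}
Let $B$ be a smooth solution of \eqref{Hall} on $\{x_3\ge0\}\times[t_1,0]$, with $B$ and all its derivatives bounded. If $B(\cdot,0)$ equals a constant $c$, then $B\equiv c$.
\end{Proposition}

By rotation, the same holds in any half space. We first derive the theorems from it, allowing a bounded $F$.

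\begin{Proposition}\label{reg}
Let $B$ be a bounded solution of \eqref{HF} on $\R^3\times[T_0,T]$ with
\begin{equation}\label{seq}
\liminf_{t\uparrow T}\,(T-t)^{1/8}[B(t)]_{C^{1/4}}<\infty .
\end{equation}
If $\sup_{x\in D}\omega(B(T);x,r)\to0$ as $r\to0$ for an open ball $D$, then every point of $D\times\{T\}$ is regular.
\end{Proposition}

\begin{proof}
Let $t_n\uparrow T$ realize \eqref{seq}. Put $r_n=\sqrt{T-t_n}$ and
\[
\omega_n(x)=\sup_{0<\rho\le r_n}\omega(B(t_n);x,\rho).
\]
By \eqref{om1} and \eqref{seq},
\begin{equation}\label{small-scale}
\omega(B(t_n);x,\rho)\le C(\rho/r_n)^{1/4}\qquad\text{for all }x .
\end{equation}
In particular, $\omega_n$ is continuous.

Suppose $x_0\in D$ and $(x_0,T)$ is singular. Lemmas \ref{le-eps} and \ref{le-forward} show that $\omega_n(x_0)>\eps_2$ for large $n$. By Lemma \ref{le-dense}, there is a regular point $(y,T)$ such that the closed ball with center $y$ and radius $|x_0-y|$ lies in $D$. By \eqref{om1}, $\omega_n\to0$ uniformly on some ball $D_{\rho_0}(y)$.

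Let $x_n$ be a point of $\{\omega_n\ge\eps_2\}$ nearest to $y$. For large $n$ we have $\rho_0\le|x_n-y|\le|x_0-y|$. Pass to a subsequence such that $(y-x_n)/|y-x_n|\to e$ and
\[
B(x_n+r_nx,\,T+r_n^2t)\longrightarrow\bar B(x,t),
\]
where $\bar B$ is a bounded solution on $\R^3\times[-1,0]$ with $F=0$. It has three properties.

\emph{(a) $\bar B(0)$ is a constant $c$.} This follows from the hypothesis on $B(T)$ and \eqref{om0}.

\emph{(b) $\bar B(-1)$ is not constant.} Indeed, $\omega(B(t_n);x_n,\rho_n)\ge\eps_2/2$ for some $\rho_n\le r_n$. By \eqref{small-scale}, $\rho_n/r_n$ is bounded away from zero, so this inequality passes to the limit.

\emph{(c) $\omega(\bar B(-1);x,\rho)\le\eps_2$ whenever $x\cdot e>0$ and $\rho\le1$.} Indeed, $|x_n-y|/r_n\to\infty$, so $x_n+r_nx$ is closer to $y$ than $x_n$ is, for large $n$.

Apply Lemmas \ref{le-forward} and \ref{le-eps} with $\rho=\sqrt{1+t}$. By (c), $\bar B$ is smooth with bounded derivatives on $\{x\cdot e\ge1\}\times[t_1,0]$ for every $t_1>-1$. By (a) and Proposition \ref{BU}, $\bar B=c$ on $\{x\cdot e\ge1\}\times(-1,0]$.

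By \eqref{small-scale}, the inequality in (c) holds for all $x\in\R^3$ when $\rho$ is small. Hence $\bar B(t)$ is analytic on $\R^3$ for $t>-1$ close to $-1$. It therefore equals $c$ everywhere at those times. Letting $t\downarrow-1$ contradicts (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For a bounded solution, \eqref{TI} along a sequence implies \eqref{seq} by interpolation. By \eqref{om1}, continuity of $B(T)$ near $x_0$ gives the other hypothesis of Proposition \ref{reg} on a small ball about $x_0$. This proves the second assertion.

For the first, Lemma \ref{le-bounded} with $u=0$ shows that $B$ is bounded. Then every point at time $T$ is regular, and the Schauder estimates give smoothness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We claim that there is $\eps_0(M)>0$ such that
\begin{equation}\label{allscales}
\liminf_{r\to0}\omega(B(T);x_0,r)\ge\eps_0
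\end{equation}
at every singular point of every such solution.

Otherwise there are solutions $B_n$, singular points $(x_n,T_n)$ and radii $r_n$ such that $\omega(B_n(T_n);x_n,r_n)\to0$ and $r_n\|F_n\|_\infty\to0$. Rescale about $(x_n,T_n)$ by $r_n$ and pass to a limit on $\R^3\times[-1,0]$. The limit satisfies \eqref{TI}, and it is constant at time $0$ by \eqref{om0}. By Proposition \ref{reg}, the origin is a regular point of the limit. Thus $\cE(0,\rho)<\eps_1$ for some $\rho>0$, and the same inequality holds for the rescaled $B_n$ when $n$ is large. This contradicts Lemma \ref{le-eps} and proves \eqref{allscales}.

The lower bound for the oscillation follows from \eqref{allscales} and \eqref{om1}. The equation also gives $|\partial_t(r\nabla e^{r^2\Delta}B)|\le Cr^{-2}$ for $r\le1$. Hence, for some $r_0>0$ and some large $C'$,
\[
\omega(B(t);x_0,r)\ge\eps_0/4\qquad\text{whenever }C'\sqrt{T-t}\le r\le r_0 .
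\]
Inserting this in \eqref{om2} gives the logarithmic bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By weak continuity, the Besov bound holds at every time. Fix $t_0\in(0,T]$ and a small $r>0$. By \eqref{om2} there are $\theta>0$, independent of $r$, and $\rho\in[\theta r,r]$ such that
\[
\|\omega(B(t_0-2r^2);\cdot,\rho)\|_\infty\le\eps_2 .
\]
At the time $t=t_0-2r^2+\rho^2$, Lemmas \ref{le-forward} and \ref{le-eps} give $[B(t)]_{C^{1/4}}\le C(\theta r)^{-1/4}$. Since $r^2\le t_0-t\le2r^2$, condition \eqref{seq} holds with $T=t_0$. By \eqref{om2} and Proposition \ref{reg}, every point at time $t_0$ is regular. So $B$ is H\"older continuous on $\T^3\times[t_0-\delta,t_0]$ for some $\delta>0$.

If $t_0<T$, apply Lemma \ref{le-forward} on $[t_0-\frac78\rho^2,t_0+\frac18\rho^2]$ with $\rho$ small. This extends the H\"older continuity past $t_0$. Thus $B$ is locally H\"older continuous on $\T^3\times(0,T]$, and hence smooth.

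A bounded weak solution satisfies the energy equality. If the datum is smooth, weak-strong uniqueness \cite{DS} identifies the solution with the local classical solution \cite{CDL}. It is then smooth on $[0,T]$, and weak-strong uniqueness gives the last assertion.
\end{proof}

The rest of this section proves Proposition \ref{BU}.

\subsection{Gaussian decay}
Let $b=B-c$ and use the reversed time $s=-t$. Translate the half space to $\{x_3\ge-R\}$, where $R\ge2$. Let $\chi$ be a smooth function that vanishes near $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Set
\[
v(x,s)=\chi(x_3+R)\,b(x,-s)\quad(s\ge0),\qquad v=0\quad(s<0),
\]
and define
\[
H(\tau,s)=\log\sup_x e^{\tau x_3}|v(x,s)|,\qquad
\gamma(s)=\Big(\limsup_{\tau\to\infty}\tau^{-2}\sup_{s'\le s}H(\tau,s')\Big)_+ .
\]
The function $\gamma$ does not depend on $R$ or $\chi$. The rescaling $b(rx,r^2t)$ preserves our hypotheses and replaces $\gamma(s)$ by $r^{-2}\gamma(r^2s)$.

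\begin{Lemma}\label{le-gauss}
We have $\gamma(s)\le Cs$ for small $s$.
\end{Lemma}

\begin{proof}
By \eqref{eq-b} and the bounds on the derivatives, $|\cP b|\le C(|b|+|\nabla b|)$. Let $r$ be small, let $x$ be a point with $d=(x_3+R)/r$ large, and put $b_r(y,t)=b(x+ry,r^2t)$. Then
\[
|\cP b_r|\le Cr(|b_r|+|\nabla b_r|)\qquad\text{on }D_d\times[-1,0].
\]
Multiply $b_r$ by a cutoff that equals $1$ on $D_{d/2}\times[-\frac12,0]$ and vanishes near $|y|=d$ and near $t=-1$. Apply Lemma \ref{le-carleman} and absorb the lower order terms.

Where the cutoff differs from $1$ we have $\phi\le\frac78\sigma$. On $Q=D_1\times[-\frac1{16},0]$ we have $\phi\ge\frac{15}{16}\sigma-1$. Hence
\[
\|b_r\|_{L^2(Q)}^2\le Cd^3e^{-\sigma/8}.
\]
Since $b_r$ is Lipschitz, $\sup_Q|b_r|\le C\|b_r\|_{L^2(Q)}^{1/3}\le Ce^{-\sigma/60}$. That is,
\[
|b(x,t)|\le C\exp\Big(-\frac{\delta_0(x_3+R)^2}{60r^2}\Big)\qquad\text{for }|t|\le\frac{r^2}{16}.
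\]
It follows that $\gamma(r^2/16)\le15r^2/\delta_0$.
\end{proof}

After rescaling, we may assume that $v$ is defined for $s\le2$ and that $\gamma(2)<\infty$. By interpolation, all derivatives of $v$ also have Gaussian decay as $x_3\to\infty$.

\subsection{Estimates of the Fourier-Laplace transform}
The function $v$ need not decay in $x'=(x_1,x_2)$, so we localize its tangential frequency. Choose $\theta\in C_c^\infty(\R^2)$ with $\sum_{\nu\in\mathbb Z^2}\theta(\cdot-\nu)=1$. For $k_3=\xi_3+i\tau$ with $\tau>0$, define
\[
g_\nu(k_3,s)=\theta(D'-\nu)\int_\R e^{-ik_3x_3}v(\cdot,x_3,s)\,dx_3\ \in L^\infty(\R^2),
\]
where $D'=-i\nabla_{x'}$. We write $\|\cdot\|$ for the norm of $L^\infty(\R^2)$, and we put $k=(\nu,k_3)$ and $\xi=(\nu,\xi_3)$.

Since $g_\nu$ is holomorphic in $k_3$, the function $\log\|g_\nu\|$ is subharmonic. Fourier inversion gives
\begin{equation}\label{inversion}
e^{H(\tau,s)}\le\sum_\nu\int_\R\|g_\nu(\xi_3+i\tau,s)\|\,d\xi_3 .
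\end{equation}
If $|w|\ge\kappa|k|$ and $\tau$ is large in terms of $\kappa$, then $w$ has a smooth branch on the support of $\theta(\cdot-\nu)$. We can then define $\Pi_jg_\nu=\Pi_j(D',k_3)g_\nu$. On a disc where this condition holds, $\log\|\Pi_jg_\nu\|$ is subharmonic as well.

\begin{Lemma}\label{le-transform}
Suppose $H\le\Psi$ and $|\partial_\tau\Psi|\le C_1\tau$ on $[\tau/2,2\tau]\times(-\infty,s_1]$, where $s_1\le2$ and $\tau$ is large. Set
\[
\Sigma(\tau,s)=\max\big\{\tfrac43\Psi(\tfrac34\tau,s),-\tau\big\}.
\]
Then, for $s\le s_1$,
\begin{equation}\label{trivial}
\|g_\nu(k_3,s)\|\le C\tau e^{\Psi(\tau,s)} .
\end{equation}
If moreover $|w|\ge\kappa|k|$, $|\ell|\le1$ and $s+\ell\le s_1$, then
\begin{equation}\label{key}
\begin{split}
\|\Pi_jg_\nu(k_3,s)\|\le C_\kappa\tau^9\Big(&|k|^2e^{\Psi(\tau,s+\ell)-\ell\mu_j+C_\kappa|\ell||k|}\\
&+|k|^{-4}\sup_{\ell'}e^{\Sigma(\tau,s+\ell')-\ell'\mu_j+C_\kappa|\ell'||k|}\Big),
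\end{split}
\end{equation}
where $\ell'$ runs between $0$ and $\ell$. The constants depend on $c$, $C_1$ and the derivative bounds of $b$, but not on $R$.
\end{Lemma}

\begin{proof}
Use the hypothesis at $\tau+1/\tau$ for $x_3>0$ and at $\tau-1/\tau$ for $x_3<0$. This gives
\[
\int e^{\tau x_3}\sup_{x'}|v|\,dx_3\le C\tau e^{\Psi(\tau,s)},
\]
which proves \eqref{trivial}.

Next, $v$ solves $\partial_sv=L(-i\nabla)v+f$. The function $f$ is supported in $x_3\ge-R$ and has bounded derivatives. By \eqref{eq-b}, $f=\nabla\times\nabla\cdot(v\otimes v)$ for $x_3>1-R$.

Let $\tau'\in[\tau/2,2\tau]$ and $E=e^{\Psi(\tau',s)-\tau'x_3}$. Then $|v|\le3E$ on $D_{1/\tau'}(x)$. We claim that
\[
|\nabla^nv(x)|\le C_n\tau^nE^{2/3}\qquad\text{for all }n\ge0 .
\]
This is clear if $n=0$ or $E\ge1$. Otherwise, take $\rho=E^{1/(3n)}/\tau'$ in the interpolation inequality
\[
|\nabla^nv(x)|\le C\rho^{-n}\sup_{D_\rho(x)}|v|+C\rho^{2n}\|\nabla^{3n}v\|_\infty .
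\]
Therefore $|\nabla^nf|\le C\tau^{n+2}E^{4/3}$ for $x_3>1-R$. Choose $\tau'=\frac34(\tau\pm1/\tau)$ according to the sign of $x_3$. The strip $-R\le x_3\le1-R$ contributes at most $Ce^{-\tau}$, so
\[
\int e^{\tau x_3}\sup_{x'}|\nabla^nf|\,dx_3\le C\tau^{n+3}e^{\Sigma(\tau,s)} .
\]
Let $f_\nu$ be defined from $f$ as $g_\nu$ is from $v$. Taking $n=6$ yields $\|f_\nu\|\le C\tau^9|k|^{-6}e^{\Sigma}$.

Duhamel's formula reads
\[
\Pi_jg_\nu(s)=e^{-\ell\Lambda_j}\Pi_jg_\nu(s+\ell)-\int_0^\ell e^{-\ell'\Lambda_j}\Pi_jf_\nu(s+\ell')\,d\ell',
\]
where $\Lambda_j=\Lambda_j(D',k_3)$. Near the support of $\theta(\cdot-\nu)$, the first and second $\xi'$-derivatives of $\Lambda_j$ are $O(|k|)$, and those of $\Pi_j$ are bounded. The norm of a Fourier multiplier on $L^\infty(\R^2)$ is controlled by the $H^2$ norm of its symbol. So the localized operator $e^{-\ell'\Lambda_j}\Pi_j$ has norm at most
\[
C_\kappa|k|^2e^{-\ell'\mu_j(k)+C_\kappa|\ell'||k|}.
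\]
This proves \eqref{key}.
\end{proof}

\subsection{Improvement of the Gaussian rate}

\begin{Lemma}\label{le-improve}
We have $\gamma(s)/s\to0$ as $s\to0$.
\end{Lemma}

\begin{proof}
Let $a=\limsup_{s\to0}\gamma(s)/s$, which is finite by Lemma \ref{le-gauss}, and suppose $a>0$. We find $\eps\in(0,a/10)$, depending only on $a$ and $c$, such that
\begin{equation}\label{claim}
\gamma(s)\le(a+\eps)s\ \text{ for all }s\le2\quad\Longrightarrow\quad\gamma(1)\le a-\eps .
\end{equation}
By rescaling, this gives $\gamma(s)\le(a-\eps)s$ for all small $s$, which contradicts the definition of $a$.

Assume the hypothesis of \eqref{claim}. Using a finite grid of times, we see that for large $\tau$ we may take
\[
\Psi=(as_++3\eps)\tau^2,\qquad\Sigma=\tfrac34\Psi .
\]
Let $s\in[\frac12,1]$ and put $q_j=\mu_j-a\tau^2$. Apply \eqref{key} with $\ell=s$ if $q_j\ge0$, and with $\ell=-s$ if $q_j<0$. For $|w|\ge\kappa|k|$, $|k|\le C\tau$ and large $\tau$, the result is
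\begin{equation}\label{ridge}
\log\|\Pi_jg_\nu\|\le s\,m_j+4\eps\tau^2,\qquad m_j=\max\big\{\tfrac34a\tau^2,\ a\tau^2-|q_j|\big\}.
\end{equation}
This improves on \eqref{trivial} except near the zeros of $q_j$ and of $w$.

Increase $A$ so that $A^2\ge8a$. By \eqref{high} and \eqref{key} with $\ell=s$, the frequencies $|\xi|\ge A\tau$ contribute at most $\exp((\frac34as+4\eps)\tau^2)$ to \eqref{inversion}.

For the remaining frequencies we average over discs in the $k_3$-plane. All the symbols are homogeneous. So consider a point $k^0$ of the compact set
\[
\mathcal K=\{(\xi',\xi_3+i):|\xi|\le A\},
\]
and small discs centered at $k^0_3$.

\emph{Case 1: $w(k^0)\ne0$.} On a small disc we have $|w|>\kappa|k|$ for some $\kappa>0$. We claim that the mean of each $m_j$ over the disc is less than $a$. If $q_j(k^0)\ne0$, this follows by continuity. If $q_j(k^0)=0$, then on a small disc
\[
m_j=a\tau^2-|q_j|=\mu_j-2(q_j)_+ .
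\]
The function $\mu_j$ is harmonic, so its mean is $a$. The mean of $(q_j)_+$ is positive by Lemma \ref{le-symbol}(ii). This proves the claim.

\emph{Case 2: $w(k^0)=0$.} Then every $\mu_j$ vanishes at $k^0$, so $m_j=\frac34a\tau^2$ on a small disc. Choose $\kappa$ so that $|w|>\kappa|k|$ on more than half of the disc. On that part we use \eqref{ridge}, summed over $j$. On the rest we use \eqref{trivial}, whose leading term is $sa\tau^2$. For a small disc, the mean of the leading terms is less than $sa$.

In both cases the strict inequality persists for nearby centers, with the same radius and the same $\kappa$. Cover $\mathcal K$ by finitely many such neighborhoods. Now apply subharmonicity on the rescaled discs, to $\log\|\Pi_jg_\nu\|$ in Case 1 and to $\log\|g_\nu\|$ in Case 2. We obtain $\eps'\in(0,a/4)$, depending only on $a$ and $c$, such that for large $\tau$
\[
\log\|g_\nu(k_3,s)\|\le\big(s(a-\eps')+17\eps\big)\tau^2\qquad\text{for }|\xi|\le A\tau,\ \tfrac12\le s\le1 .
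\]
By \eqref{inversion},
\[
\gamma(1)\le\max\{\gamma(\tfrac12),\,a-\eps'+17\eps\}.
\]
The choice $\eps=\eps'/20$ proves \eqref{claim}.
\end{proof}

\subsection{Proof of Proposition \ref{BU}}
Call a frequency $k$ \emph{good} if
\[
|w|\ge\kappa|k|\qquad\text{and}\qquad|\mu_j|\ge\kappa|k|^2\ \text{ for all }j .
\]
By Lemma \ref{le-symbol}(i), homogeneity and the compactness of $\mathcal K$, we can fix $\kappa\in(0,\frac12)$ with the following property. For every $k$ with $|\xi|\le A\tau$, at least half of the disc with center $k_3$ and radius $\tau/10$ is good. By \eqref{high}, all frequencies with $|\xi|\ge A\tau$ are good.

Put $\delta=\kappa/100$. By Lemma \ref{le-improve}, we may rescale so that $\gamma(1)<\delta/2$. Then there is $C_*$, independent of $R$, such that
\begin{equation}\label{apriori}
H(\tau,s)\le\tfrac12\delta\tau^2+C_*-R\tau\qquad\text{for }\tau\ge1,\ s\le1 .
\end{equation}
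Let $\vartheta(s)$ equal $0$ for $s\le\frac14$ and $1$ for $s\ge\frac12$, and let it be linear in between. For $\eps>0$ define
\[
\Psi_\eps=-\sqrt\tau+\delta\vartheta(s)\tau^2+\eps\tau^3,\qquad
G=\sqrt\tau+\delta\vartheta(s)\tau^2+\eps\tau^3 .
\]
We shall prove that, for a suitable $R$ and every $\eps>0$,
\begin{equation}\label{barrier}
H\le\Psi_\eps\qquad\text{on }[1,\infty)\times(-\infty,1].
\end{equation}

\emph{Step 1: the bound improves itself.} We claim that there is $\tau_1$, independent of $R$ and $\eps$, such that \eqref{barrier} implies
\begin{equation}\label{better}
H\le\Psi_\eps-1\qquad\text{for }\tau_1\le\tau\le2\delta/\eps,\ s\le\tfrac12 .
\end{equation}
Take $\Psi=\Psi_\eps$ in Lemma \ref{le-transform}. Since $2/\sqrt3-1>1/7$, we have
\[
\Sigma\le\Psi_\eps-G/7 .
\]
For large $\tau$ with $\eps\tau\le3\delta$, we also have $G\le5\delta\tau^2$. The functions $\Psi_\eps$ and $\Psi_\eps-G/7$ are Lipschitz in $s$ with constant $4\delta\tau^2$.

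At a good frequency, apply \eqref{key} with $\ell=\frac12\operatorname{sgn}\mu_j$. For large $\tau$, the decay rate $|\mu_j|-C_\kappa|k|$ is at least $\kappa|k|^2/2$, which exceeds $10\delta\tau^2$. Summing over $j$, we find
\begin{equation}\label{good}
\|g_\nu(k_3,s)\|\le C\tau^9|k|^{-4}e^{\Psi_\eps-G/7} .
\end{equation}

Now let $|\xi|\le A\tau$, and average $\log\|g_\nu\|$ over the disc with center $k_3$ and radius $\tau/10$. We use \eqref{good} on the good part and \eqref{trivial} elsewhere. Below, $G$ and $\Psi_\eps$ denote the values at the center.

On the disc, the second $\tau$-derivative of $\Psi_\eps$ is at most $7G/\tau^2$. So the mean of $\Psi_\eps$ exceeds its central value by at most $G/100$. On the good half, \eqref{good} gains at least $(\frac9{10})^3G/7\ge G/10$. Hence
\[
\log\|g_\nu(k_3,s)\|\le\Psi_\eps+\frac G{100}-\frac G{20}+C\log\tau .
\]
Insert this in \eqref{inversion}, together with \eqref{good} for $|\xi|\ge A\tau$. We get
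\[
H\le\Psi_\eps-G/25+C\log\tau .
\]
Since $G\ge\sqrt\tau$, this proves \eqref{better}.

\emph{Step 2: continuation in $\eps$.} Fix $R\ge C_*+2+\delta\tau_1$. By \eqref{apriori}, the inequality $H\le\Psi_\eps$ holds automatically if $\tau\le\tau_1$, or $s\ge\frac12$, or $\eps\tau\ge\delta$. In particular, \eqref{barrier} holds for $\eps\ge\delta$.

Suppose \eqref{barrier} holds for some $\eps$. By \eqref{better}, it then holds for every $\eps'\in[\eps/2,\eps]$ with $(\eps-\eps')(2\delta/\eps)^3\le1$. The set of $\eps$ for which \eqref{barrier} holds is also closed in $(0,\infty)$. Therefore \eqref{barrier} holds for all $\eps>0$.

\emph{Step 3: conclusion.} Letting $\eps\to0$ gives
\[
e^{\tau x_3}|v(x,s)|\le e^{-\sqrt\tau}\qquad\text{for all }\tau\ge1,\ s\le\tfrac14 .
\]
Letting $\tau\to\infty$ shows that $b=0$ for $x_3\ge0$ and $s\le\frac14$. By analyticity in $x$, $b$ vanishes at these times on the whole half space $\{x_3\ge-R\}$.

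In the original variables, $b=0$ on a time interval $[-s_0,0]$ with $s_0>0$. Let $t_*$ be the infimum of the times $t$ such that $b=0$ on $[t,0]$. If $t_*>t_1$, the same argument with final time $t_*$ gives a contradiction. Hence $b\equiv0$. \qed

\section{Regularity of the Hall-MHD system}

We now prove Theorem \ref{thm4}. After replacing $B$ by $\zeta B$, the magnetic equation in \eqref{HMHD} becomes \eqref{HF} with $F=u\times B$, and the Lorentz force becomes $\zeta^{-2}B\cdot\nabla B$.

In the setting of the first assertion of Theorem \ref{thm1}, Lemma \ref{le-bounded} shows that $B$ is bounded. In all the other statements this is assumed. Hence the Lorentz force belongs to $L^2(\T^3\times(0,T))$. Serrin's theorem for the forced Navier-Stokes equation \cite[Chapter V]{So} states that a weak solution satisfying \eqref{Serrin}, with force in this space, obeys the energy equality and satisfies
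\begin{equation}\label{H1}
u\in L^\infty(t_1,T;H^1)\qquad\text{for every }t_1>0 .
\end{equation}
If the solution is independent of $x_3$, then $(u_1,u_2)$ solves the two dimensional Navier-Stokes equation and $u_3$ solves a linear drift-diffusion equation, both with forces in $L^2$. In that case the energy equality and \eqref{H1} hold without \eqref{Serrin}.

Let $\mathbb P$ denote the Leray projection. For $t\ge t_1$,
\[
u(t)=e^{(t-t_1)\Delta}u(t_1)+\int_{t_1}^te^{(t-t')\Delta}\,\mathbb P\nabla\cdot\big(\zeta^{-2}B\otimes B-u\otimes u\big)\,dt' .
\]
By \eqref{H1}, the tensor in the integrand lies in $L^\infty_tL^3_x$. Away from $t_1$, the formula gives $u\in L^\infty_tL^r_x$ for every finite $r$. A second application shows that $u$ is bounded and H\"older continuous.

Thus $F$ is bounded on $\T^3\times[t_1,T]$ for every $t_1>0$. The arguments in Section 4 that establish regular points and lower bounds were carried out for a bounded $F$, so they apply without change.

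When $u$ and $B$ are both H\"older continuous on a time strip, the Schauder estimates for \eqref{HF} and for the Stokes system, applied in turn, show that they are smooth. Finally, a solution satisfying the hypotheses of Theorem \ref{thm4} obeys the energy equality. The uniqueness statement therefore follows as before from \cite{CDL,DS}. \qed

\section{Appendix: Vector calculus identities}

Let $\nabla\cdot B=0$ and $J=\nabla\times B$, and let $c$ be a constant vector. Then
\[
\begin{split}
J\times B&=\nabla\cdot(B\otimes B)-\tfrac12\nabla|B|^2,\\
\nabla\times(J\times B)&=B\cdot\nabla J-J\cdot\nabla B=\nabla\times\nabla\cdot(B\otimes B),\\
\nabla\times(J\times c)&=c\cdot\nabla J .
\end{split}
\]
These identities give \eqref{eq-b}. The spatial part of \eqref{HF} is associated with the bilinear form
\[
\int\nabla v:\nabla\varphi+\big((\nabla\times v)\times B\big)\cdot\nabla\times\varphi .
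\]
Its second term is pointwise skew in $(v,\varphi)$, so the system is strongly parabolic for a field $B$ of any size.

For $k\in\mathbb C^3$ and $w^2=k\cdot k$, we have
\[
(ik\times)^2=w^2I-k\otimes k,\qquad k\times k=0 .
\]
These two relations give the eigenvalues and projections used in Section 3.

\end{document}
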